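\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\SC}{\operatorname{SC}}
\newcommand{\Sort}{\operatorname{Sort}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\code}{\operatorname{code}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[]{Stacks That Avoid Sets of Consecutive Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\SC_B$ be the map that sends a permutation through a stack whose contents avoid every pattern in a set $B$ consecutively. Defant and Zheng (for length $3$) and Seidel and Sun (for all lengths) proved that if $B$ is a single pattern, then the periodic points of $\SC_B$ are the permutations that consecutively avoid the pattern and its reverse. Seidel and Sun asked what happens for larger sets. We extend the theorem, with explicit bounds on the number of iterations, to every set $B$ in which the second entry of a pattern always has the same rank among the first three entries. We show that no weaker condition on the first three entries suffices. We then prove that it is undecidable whether the theorem holds for a given finite set $B$, and that there is a finite $B$ for which recognizing periodic points is PSPACE-complete. Finally, we prove the conjecture of Defant and Zheng that $\Sort(\SC_{231})$ is counted by the binomial transform of Fine's sequence.
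\end{abstract}

\section{Introduction}
\subsection{Background}

West's stack-sorting map $s$ \cite{West}, a deterministic form of Knuth's machine \cite{Knuth}, passes a permutation through a stack that must remain increasing from top to bottom. Cerbai, Claesson, and Ferrari \cite{Cerbai} replaced this requirement by the avoidance of an arbitrary classical pattern, and Berlow \cite{Berlow} studied the maps obtained from sets of classical patterns. Defant and Zheng \cite{DZ} began the study of stacks that avoid consecutive patterns.

Let $B$ be a set of permutations, each of length at least $3$. The map $\SC_B:S_n\to S_n$ works as follows. The next entry of the input is pushed onto the stack unless the stack, read from top to bottom, would then contain a consecutive occurrence of a pattern in $B$. In that case, or if the input is exhausted, the top entry of the stack is popped and added to the end of the output. We write $\SC_\sigma$ when $B=\{\sigma\}$.

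Call a permutation \emph{inert} if it consecutively avoids all of the patterns in $B$ and all of their reverses. The map $\SC_B$ reverses an inert permutation, so inert permutations are periodic. We say that $B$ is \emph{tame} if, for every $n$, the map $\SC_B:S_n\to S_n$ has no other periodic points.

Defant and Zheng proved that $\{\sigma\}$ is tame for $\sigma\in S_3$ \cite[Theorem~3.1]{DZ} and conjectured the same for longer patterns. Seidel and Sun \cite{SS} proved that conjecture. They then asked for the periodic points of $\SC_B$ when $B$ is a finite set, and for information about the number of iterations needed to reach a periodic point. For $\SC_{231}$, they gave a quadratic upper bound on this number, which Yi \cite{Yi} improved to $(n+1)(n-2)/2$. Zhao \cite{Zhao} found the periodic points for several vincular patterns of length $3$.

\begin{example}
The set $B=\{123,132\}$ is not tame, because $\SC_B$ has the orbit
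\[2314\mapsto 3412\mapsto 4213\mapsto 2314.\]
\end{example}

\subsection{Outline and Summary of Main Results}

Define the \emph{head} of a pattern $\sigma$ to be the element of $S_3$ with the same relative order as $\sigma_1\sigma_2\sigma_3$. In Section~\ref{Sec:Periodic}, we prove that $B$ is tame whenever all of its heads lie in one of the three sets
\[\{123,321\},\qquad\{132,231\},\qquad\{213,312\}.\]
The set $B$ may be infinite, and its patterns may have different lengths. A single pattern always satisfies the hypothesis, so this contains the theorem of Seidel and Sun. Our proof shows that $4n^2$ iterations reach a periodic point in the first case and that $2^{n-1}$ iterations do so in the other two. We also prove the converse: any two heads that do not lie in a common one of these sets are the heads of a finite set that is not tame.

One would like to go further and classify all finite tame sets. In Section~\ref{Sec:Tame}, we show that this is impossible, in the sense that no algorithm decides tameness. We also construct one finite set $B$ for which deciding whether a permutation is periodic under $\SC_B$ is PSPACE-complete. Thus, unless $\mathrm{P}=\mathrm{PSPACE}$, the question of Seidel and Sun has no general answer that can be tested in polynomial time. Garrabrant and Pak \cite{GP} previously used simulations of machines to obtain undecidability results about counting pattern-avoiding permutations. Our construction is different from theirs.

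Section~\ref{Sec:231} concerns the set $\Sort_n(\SC_{231})$ of permutations in $S_n$ that $s\circ\SC_{231}$ sends to the identity. We prove the formula for its size that was proposed in \cite[Conjecture~5.1]{DZ} and listed as open in \cite{SS}. Section~\ref{Sec:Future} discusses what remains open.

\subsection{Terminology and Notation}

A \emph{word} is a finite sequence, and a \emph{factor} is a consecutive subsequence. We apply $\SC_B$ to any word of distinct real numbers, since only relative order matters. We write $\rev$ and $\comp$ for reverse and complement. The \emph{shape} of a word is its sequence of ascents $U$ and descents $D$. For example, $3142$ has shape $DUD$.

It is convenient to separate the reversal performed by the stack from the rest of its action. A \emph{trigger} is a word with the same relative order as $\rev(\sigma)$ for some $\sigma\in B$. A \emph{right sweep} reads a word from left to right and keeps a list, which is the stack read from bottom to top. Before an entry $a$ is added to the list, we do the following for as long as possible: if the list followed by $a$ ends in a trigger, then the last entry of the list is \emph{ejected}. (Ejected entries are called \emph{premature} in \cite{DZ} and \emph{pre-popped} in \cite{SS}.) During the sweep, the \emph{current word} is the list followed by the unread entries.

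Let $K$ be the final list, and let $P$ consist of the ejected entries in order of ejection. The result of the right sweep is $K\rev(P)$. We think of the entries of $\rev(P)$ as being appended to $K$ one at a time. A \emph{left sweep} is the mirror image of a right sweep: it reads from right to left and appends the ejected entries at the left end.

\subsection{A Preliminary Lemma}

\begin{lemma}\label{Lem:Sweeps}
Apply sweeps to $\pi$ alternately, beginning with a right sweep.
\begin{enumerate}[(i)]
\item The result of $t$ sweeps is $\SC_B^t(\pi)$ if $t$ is even and $\rev(\SC_B^t(\pi))$ if $t$ is odd.
\item A word is inert if and only if the next two sweeps eject nothing. If at most $m$ sweeps eject an entry, then $\SC_B^t(\pi)$ is inert for all $t\geq 2m$.
\item We have $\SC_{\comp(B)}=\comp\circ\SC_B\circ\comp$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from $\SC_B(\pi)=P\rev(K)=\rev(K\rev(P))$. A right sweep ejects nothing exactly when no factor is a trigger, and a left sweep ejects nothing exactly when no factor is the reverse of a trigger. This gives the first statement in (ii). If the word is not inert after $2m$ sweeps, then each of the first $m+1$ pairs of sweeps ejects something, which gives the second statement. Part (iii) is clear from the definition, as in \cite[Lemma~1.2]{DZ}.
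\end{proof}

We will often use the fact that entries are only ever inserted at the ends of the word. In particular, two adjacent entries remain adjacent until one of them is ejected.

\section{Periodic Points}\label{Sec:Periodic}

\begin{theorem}\label{Thm:Heads}
For $H\subseteq S_3$, the following are equivalent.
\begin{enumerate}[(a)]
\item Every set $B$ whose heads lie in $H$ is tame.
\item Every finite set $B$ whose heads lie in $H$ is tame.
\item The set $H$ is contained in $\{123,321\}$, in $\{132,231\}$, or in $\{213,312\}$.
\end{enumerate}
Moreover, let $\pi\in S_n$. If the heads of $B$ lie in $\{123,321\}$, then $\SC_B^{4n^2}(\pi)$ is inert. If they lie in $\{132,231\}$ or in $\{213,312\}$, then $\SC_B^{2^{n-1}}(\pi)$ is inert.
\end{theorem}

We prove the two bounds first, assuming $n\geq 3$ since shorter permutations are inert. The first proof uses the count of peaks and valleys that Defant and Zheng used for $\SC_{321}$.

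\begin{proposition}\label{Prop:Middle}
If the heads of $B$ lie in $\{123,321\}$, then at most $2n^2$ of the sweeps applied to $\pi\in S_n$ eject an entry.
\end{proposition}

\begin{proof}
An ejected entry lies between its two neighbors in value. Deleting it does not change the total number $g$ of peaks and valleys, the first and last entries, or the first and last letters of the shape. Appending an entry either increases $g$ or extends the monotone run at that end of the word.

Since $g\leq n-2$, at most $n-2$ sweeps increase $g$. These divide the remaining sweeps into at most $n-1$ intervals. Within one interval, the last letter of the shape is constant. Each right sweep in the interval that ejects something therefore changes the last entry, always in the same direction, while left sweeps do not change it. Hence the interval contains at most $n-1$ right sweeps that eject something, and likewise at most $n-1$ such left sweeps. The total is at most $n-2+2(n-1)^2\leq 2n^2$.
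\end{proof}

In the next case, tameness alone can also be obtained by adapting the argument in \cite{SS}. We use a counting argument that gives a bound.

\begin{proposition}\label{Prop:Peak}
If the heads of $B$ lie in $\{132,231\}$, then the sweeps applied to $\pi\in S_n$ perform fewer than $2^{n-2}$ ejections in total.
\end{proposition}

\begin{proof}
An ejected entry is larger than both of its neighbors in the current word. Let $e(v)$ be the number of times the entry $v$ is ejected. Then $e(1)=e(2)=0$.

Suppose $v$ is appended at the right end and is later ejected again. At that later moment, its right neighbor is a smaller entry, and this entry must have been appended after $v$ was. The same reasoning applies at the left end. Thus, between any two successive appendings of $v$, some smaller entry is appended. It follows that
\[e(v)\leq 1+\sum_{u<v}e(u).\]
By induction, $e(v)\leq 2^{v-3}$ for $v\geq 3$, and so $\sum_v e(v)\leq 2^{n-2}-1$.
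\end{proof}

The converse requires examples. Two pairs of heads are harder than the rest, and for these we use longer patterns.

\begin{lemma}\label{Lem:Ex1}
The set $B=\{2314,2413,3124\}$, whose heads are $231$ and $312$, is not tame.
\end{lemma}

\begin{proof}
The triggers have relative order $4132$, $3142$, or $4213$. Consider the permutations
\[h_1\,\ell_1\,h_2\,c_1\,8\,c_2\,\ell_2\,h_3\]
with $\{\ell_1,\ell_2\}=\{1,2\}$, $\{c_1,c_2\}=\{3,4\}$, and $\{h_1,h_2,h_3\}=\{5,6,7\}$. A right sweep meets the triggers $h_1\ell_1h_2c_1$ and $8c_2\ell_2h_3$. The other factors of length $4$ that it tests have shapes $DUU$, $UUD$, $UDD$, and $UDU$, so they are not triggers. The image under $\SC_B$ is therefore $h_2\,\ell_2\,h_3\,c_2\,8\,c_1\,\ell_1\,h_1$, which has the same form. This finite invariant set contains a periodic point and contains no inert permutation.
\end{proof}

\begin{lemma}\label{Lem:Ex2}
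There is a finite set with heads $213$ and $231$ that is not tame.
\end{lemma}

\begin{proof}
Let $(z_1,\ldots,z_6)=(1,-2,3,-4,5,-6)$, with indices taken modulo $6$, and let
\[C=(0,-7,-9,-11,-10,-8,\tfrac12).\]
Choose $B$ so that the triggers are the words with the same relative order as one of
\begin{align*}
&(z_{i+3},z_{i+2},z_{i+1},z_i,0)&&(i\text{ arbitrary}),\\
&(z_j,7,z_{j-1},z_{j-2},0),\quad(z_{j+1},z_j,7,z_{j-1},0)&&(j\text{ odd}),\\
&(-9,-11,-10,-8,\tfrac12,7,1).
\end{align*}
In each of these words, the last entry lies between the two preceding entries in value. Hence the heads of $B$ are $213$ and $231$.

For odd $j$, let $w_j$ be the first word below. We claim that four alternating sweeps act as shown, where the boxed entries are those ejected by the next sweep:
\begin{align*}
w_j={}&z_{j+3}\,z_{j+2}\,z_{j+1}\,\boxed{z_j}\,C\,\boxed{7}\,z_{j-2}\,z_{j-1}\\
\mapsto{}&z_{j+3}\,z_{j+2}\,z_{j+1}\,C\,\boxed{z_{j-2}}\,z_{j-1}\,7\,z_j\\
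\mapsto{}&z_{j+4}\,z_{j+3}\,z_{j+2}\,\boxed{z_{j+1}}\,C\,z_{j-1}\,7\,z_j\\
\mapsto{}&z_{j+4}\,z_{j+3}\,z_{j+2}\,C\,\boxed{z_{j-1}}\,7\,z_j\,z_{j+1}\ \mapsto\ w_{j+2}.
\end{align*}
The claim shows that $w_1$ is periodic and not inert. The boxed ejections come directly from the list of triggers, so we need only check that there are no others.

Each sweep reads four entries, then the seven entries of $C$ in an order of shape $DDDUUU$, and then three more entries. The fourth entry is ejected when the first entry of $C$ arrives. The long trigger has shape $DUUUUD$. It can occur only when $C$ is followed by a positive entry and then a smaller positive entry, and this happens only at the boxed $7$.

The triggers of length $5$ have shapes $UDUD$, $DUDU$, and $UUDU$. None of them ends in its smallest entry, and in those that begin with an ascent, the second entry exceeds the last. We examine the remaining factors of length $5$ according to where they end.
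\begin{itemize}
\item A factor ending at the second, third, or fourth entry of $C$ ends in its smallest entry.
\item A factor ending later in $C$, or one place after $C$, has shape $DDDU$, $DDUU$, $DUUU$, $UUUU$, or $UUUD$.
\item A factor ending two or three places after $C$ begins with an ascent. Its second entry is smaller than its last, except for the factor $(-7,0,z_{j+1},z_{j+2},z_{j+3})$ in the second sweep.
\end{itemize}
This exceptional factor has shape $UDUD$, begins with its smallest entry, and has its second entry smaller than its fourth. It could only match $(z_{i+3},z_{i+2},z_{i+1},z_i,0)$ with $i$ odd, $z_{i+2}<z_i$, and $z_{i+3}<z_{i+1}$. The first inequality forces $i=5$, and then the second fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Heads}]
Propositions~\ref{Prop:Middle} and \ref{Prop:Peak}, together with Lemma~\ref{Lem:Sweeps}, give the stated bounds. The case $\{213,312\}$ follows by complementation. The bounds show that (c) implies (a), and (a) clearly implies (b).

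If (c) fails, then $H$ contains two heads from different ones of the three sets. There are twelve such pairs, and seven up to complementation. Lemmas~\ref{Lem:Ex1} and \ref{Lem:Ex2} treat two of the seven. For each of the other five, we take $B$ to be the pair itself and list a periodic orbit.
\[
\begin{array}{c|l}
B&\text{one period of an orbit of }\SC_B\\ \hline
\{231,321\}&123,\ 231,\ 132,\ 321\\
\{132,312\}&213,\ 132,\ 231,\ 312\\
\{123,132\}&2314,\ 3412,\ 4213\\
\{123,231\}&2314,\ 4132,\ 3214,\ 2413,\ 3142,\ 4213\\
\{132,321\}&3412,\ 4213,\ 3124,\ 2413,\ 4312,\ 2134
\end{array}
\]
Each period exceeds $2$, so these permutations are not inert. Thus (b) fails.
\end{proof}

The first two rows of the table reflect Berlow's observation for classical patterns \cite{Berlow} that closure under swapping the first two entries makes the map bijective.

Allowing $B$ to be infinite has the following consequence for the vincular-pattern-avoiding stacks of \cite{Zhao}.

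\begin{corollary}
Let $\sigma$ be a vincular pattern whose first three entries are required to be adjacent. The periodic points of the $\sigma$-avoiding stack-sorting map are exactly the permutations that avoid $\sigma$ and its reverse.
\end{corollary}

\begin{proof}
Let $B$ be the set of permutations having an occurrence of $\sigma$ that starts at the first entry. A word avoids $\sigma$ if and only if it consecutively avoids every pattern in $B$. All patterns in $B$ have the same head, so Theorem~\ref{Thm:Heads} applies.
\end{proof}

\section{When is a Finite Set Tame?}\label{Sec:Tame}

\begin{theorem}\label{Thm:Undecidable}
No algorithm decides whether a given finite set $B$ is tame.
\end{theorem}

\begin{theorem}\label{Thm:PSPACE}
There is a finite set $B$ such that deciding whether a given permutation is a periodic point of $\SC_B$ is PSPACE-complete.
\end{theorem}

We prove both theorems by making a stack simulate a shift register. Fix $r\geq 2$ and a partial function $f:\{0,1\}^r\to\{0,1\}$. For binary words of length $N\geq r$, define the partial map
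\[\Phi_f(z_1\cdots z_N)=z_2\cdots z_N\,f(z_1\cdots z_r).\]
Let $\code(z)$ be obtained from a binary word $z$ by replacing each $0$ with $012$ and each $1$ with $102$. For $y\in\{0,1,2\}^{3r}$, define the \emph{target} $\tau(y)$ as follows. If $y=\code(z)$ and $f(z)$ is defined, then $\tau(y)=f(z)$. If $y$ begins with $2$ and is a factor of the code of some binary word, then $\tau(y)=2$. Otherwise, $\tau(y)$ is undefined.

A \emph{marker} is a factor with the same relative order as
\[\mu=(1,2,3,4,9,10,5,6,7,8)\]
or as $\rev(\mu)$. Its eight smallest entries are \emph{low}, and the largest low entry is its \emph{height}. The \emph{data side} of a marker is the part of the word beyond the entry playing the role of $1$. The \emph{control side} is the part beyond the entry playing the role of $8$. We always read these sides moving away from the marker. An entry outside the marker that exceeds the height has a \emph{color} in $\{0,1,2\}$, namely the number of the two largest entries of the marker that it exceeds.

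Let $B_f$ be the finite set whose triggers are the following words. In both types, every entry outside the marker $M$ is required to have a color.
\begin{itemize}
\item[(C)] The words $\rev(y)\,M\,u$, where $M$ has the relative order of $\mu$ and the $3r$ colors of $y$ have a defined target. The word $u$ consists of two or three entries of distinct colors, the last of which is the target.
\item[(D)] The words $a\,M\,v$, where $M$ has the relative order of $\rev(\mu)$ and $a$ is a single entry, of color $t$. If $t\in\{0,1\}$, then the colors of $v$ are $(1-t,t)$, $(t,2)$, or $(t,1-t,2)$. If $t=2$, then they are $(2,0)$ or $(2,1)$.
\end{itemize}
We say that $M$ performs the resulting ejection. Type (C) ejects from the control side, and type (D) ejects from the data side. We will use three facts.
\begin{enumerate}[(F1)]
\item An entry ejected by $M$ is the first or second entry beyond $M$, and it exceeds the height of $M$.
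\item Two adjacent entries of a trigger that lie outside its marker have different colors.
\item Two distinct markers in a word share at most four entries.
\end{enumerate}
The first two facts are immediate. For the third, note that $\mu$ has shape $U^5DU^3$ and $\rev(\mu)$ has shape $D^3UD^5$. These shapes are different, and no proper suffix of either one having length at least $4$ is a prefix of either one.

A \emph{realization} of $z\in\{0,1\}^N$ is a permutation consisting of a marker with the relative order of $\mu$, a data side with colors $\code(z)$, and a control side with colors $2,0,1$.

\begin{proposition}\label{Prop:Simulate}
Let $\pi$ be a realization of $z$, and suppose $\Phi_f^j(z)$ is defined for all $j$. Then $\pi$ is not inert, and $\pi$ is periodic under $\SC_{B_f}$ if and only if $z$ is periodic under $\Phi_f$.
\end{proposition}

\begin{proof}
We show that four sweeps turn $\pi$ into a realization of $\Phi_f(z)$. Throughout these sweeps, adjacent entries outside the given marker will have different colors, so monotone factors outside it have length at most $3$. Every marker contains a monotone factor of length $6$ that is followed, in its direction of increase, by four more entries. The only such factor in our words is formed by the first six entries of the given marker. Hence there are no other markers.

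Suppose the colors on the control side are $(x_1,x_2,x_3)$, all distinct. A right sweep with target $x_2$ ejects the first entry and produces $(x_2,x_3,x_1)$. A right sweep with target $x_3$ ejects the second entry and then the first, and it produces $(x_3,x_1,x_2)$. In either case, the sweep rotates the control side so that the target comes first.

Let $x=f(z_1\cdots z_r)$. The first sweep rotates the color $x$ to the front of the control side. The second sweep is a left sweep, and it uses (D) with $t=x$. Whether the data side begins with $(1-x,x,2)$ or with $(x,1-x,2)$, this sweep ejects the entry of color $1-x$, then the entry of color $x$, and nothing else. The data side now has colors
\[2,\ \code(z_2\cdots z_N),\ x,\ 1-x.\]
The target is now $2$, so the third sweep restores the control colors $2,0,1$. The fourth sweep moves the leading $2$ of the data side to its end. The result is a realization of $\Phi_f(z)$.

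It follows that $z$ is periodic if $\pi$ is. Conversely, suppose $\Phi_f^j(z)=z$ with $j\geq 1$. Then $\SC_{B_f}^{4j}$ acts on all realizations of $z$ by the same permutation of positions, and it sends them to realizations of $z$. Some power of this permutation is the identity, so $\pi$ is periodic.
\end{proof}

For Theorem~\ref{Thm:Undecidable}, we must also control permutations that are not realizations. These may contain many markers, which may overlap and move.

\begin{proposition}\label{Prop:Converse}
The set $B_f$ fails to be tame if and only if $\Phi_f$ has a periodic point of some length $N\geq r$.
\end{proposition}

\begin{proof}
One direction follows from Proposition~\ref{Prop:Simulate}. For the other, let $\pi$ be periodic and not inert, and consider the periodic sequence of sweeps applied to it. Call an entry \emph{fixed} if it is never ejected, and call a marker \emph{active} if it performs an ejection. By periodicity, each non-fixed entry is ejected infinitely often, and each active marker performs infinitely many ejections. An entry ejected from between two fixed entries could never return there. Hence the fixed entries form a factor $I$ of every current word.

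\medskip
\noindent\textbf{Step 1: Every active marker lies in $I$.}
By (F1), the low entries of an active marker of least height are fixed. These include its first and last entries, so this marker lies in $I$. In particular, $I$ is nonempty.

If a marker in $I$ ejects an entry on its right, then by (F1) at most one entry of $I$ lies to the right of that marker. By (F3), there is at most one such marker. Call it $M_R$ if it exists, and define $M_L$ symmetrically.

Suppose some active marker does not lie in $I$, and let $M$ be one of least height. Its low entries can be ejected only by markers of smaller height, and those markers lie in $I$. Consider a moment when $M$ performs an ejection. By symmetry, we may assume that $M$ then extends past the right end of $I$. Its last entry is low and not fixed, so $M_R$ exists. By (F3), at least six entries of $M$ lie to the right of $M_R$. Thus the last four entries of $M$ lie outside $I$.

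These four entries are low and form a monotone factor. Each of them is next ejected by $M_R$, so each has a color with respect to $M_R$. Two adjacent ones must have the same color. They remain adjacent until one of them is ejected, and at that moment both belong to the trigger. This contradicts (F2).

\medskip
\noindent\textbf{Step 2: There is only one active marker, and it ejects on both sides.}
Let $M$ be active. After reflecting the whole process if necessary, we may assume its data side is on the left.

Suppose $M$ ejects only on its data side. The first entry on its control side is fixed. Otherwise, $M_R$ would exist and would equal $M$ by (F3). Thus the color $t$ in (D) is constant. If $t=2$, then after one ejection the data side begins with the color $0$ or $1$. If $t\in\{0,1\}$, then after at most three ejections it begins with the color $2$. In both cases $M=M_L$ can never eject again, which is a contradiction.

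Suppose instead that $M$ ejects only on its control side. We claim that the first $3r$ entries on its data side are fixed. If not, then $M_L$ exists and differs from $M$, and by (F3) its four leftmost entries are among these $3r$ entries. These four entries form a monotone factor, so (F2) prevents $M$ from ever appearing in a trigger of type (C). This proves the claim, and so the target is constant. After a sweep in which $M$ ejects, the control side begins with the target color. Then $M=M_R$ can never eject again, which is again a contradiction.

Hence $M=M_L=M_R$, and by Step~1 there is no other active marker.

\medskip
\noindent\textbf{Step 3: The data side runs the shift register.}
A right sweep that ejects something replaces the first control color with the target, which is a different color. Infinitely many right sweeps do this, so one of them has a target $x\in\{0,1\}$. At that moment, the data side begins with $\code(z_1\cdots z_r)$, where $f(z_1\cdots z_r)=x$.

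The next left sweep ejects the first two data entries and appends them in the color order $x,1-x$. Now the data side begins with $2$ and the control side begins with $x$, so no trigger of type (D) is present. The word is not inert, so the next right sweep must eject something, and its target is $2$. The following left sweep moves the leading $2$ of the data side to its end. Now the data side begins with $0$ or $1$ and the control side begins with $2$. Once more the next right sweep must eject something, and its target lies in $\{0,1\}$. This cycle of four sweeps therefore repeats forever.

Thus the data side is a queue. Each cycle removes a block $012$ or $102$ from its front and appends such a block to its back. Since the appended entries eventually reach the front, the length of the queue is a multiple of $3$. Its colors are therefore $\code(z)$ for some $z$ of length at least $r$, and $\Phi_f^j(z)$ is defined for all $j$. Some $\Phi_f^j(z)$ is periodic.
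\end{proof}

What remains is a standard encoding of computations by local rules. Let $\Sigma$ be a finite alphabet, and let $F:\Sigma^3\to\Sigma$ be a partial function. An \emph{$F$-sequence with row length $p\geq 2$} is an infinite sequence $a_1a_2\cdots$ over $\Sigma$ such that
\[a_{i+p}=F(a_{i-1},a_i,a_{i+1})\qquad\text{for all }i\geq 3.\]
Let $\ell=|\Sigma|+4$. Encode the $k$th letter of $\Sigma$ by the binary \emph{codeword} $110\,0^{k-1}10^{|\Sigma|-k}\,0$, which has length $\ell$.

\begin{lemma}\label{Lem:Binary}
From $F$ one can compute a partial function $f:\{0,1\}^{4\ell}\to\{0,1\}$ with the following properties.
\begin{enumerate}[(i)]
\item For every $F$-sequence with row length $p$, the map $\Phi_f^\ell$ sends the encoding of $a_i\cdots a_{i+p+1}$ to the encoding of $a_{i+1}\cdots a_{i+p+2}$.
\item The map $\Phi_f$ has a periodic point if and only if an $F$-sequence exists.
\end{enumerate}
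\end{lemma}

\begin{proof}
In a concatenation of codewords, $11$ occurs only at the beginnings of codewords. Suppose $w$ is a factor of length $4\ell$ of such a concatenation and that it starts at the $j$th bit of a codeword. Then $w$ determines $j$, and it contains the next three codewords in full. If $F$ is defined on the corresponding three letters, let $f(w)$ be the $j$th bit of the codeword of its value. In all other cases, leave $f(w)$ undefined. Part (i) follows. It shows that an $F$-sequence gives an infinite orbit of $\Phi_f$, and hence a periodic point.

Conversely, a periodic point of length $N$ generates an infinite binary sequence in which every factor of length $4\ell$ lies in the domain of $f$. Successive factors of this length share an occurrence of $11$. After its first few bits, the sequence is therefore a concatenation of codewords. If a codeword begins in position $i$, then $11$ occurs in position $i+N$, so $\ell$ divides $N$. Decoding gives an $F$-sequence with row length $N/\ell-2$.
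\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:PSPACE}]
For any finite $B$, one can test $\pi\in S_n$ for periodicity in polynomial space by applying $\SC_B$ up to $n!$ times.

The set of true quantified Boolean formulas is PSPACE-complete and can be decided in linear space \cite[Section~8.3]{Sipser}. Fix a deterministic one-tape Turing machine that decides this set within a tape of linear length while preserving its input. Modify it so that upon accepting, it erases its work and returns to its initial configuration. Upon rejecting, it stays forever in some other configuration. An initial configuration $C$ is then periodic if and only if the formula is true.

Write configurations as words in which the scanned cell also records the state. Let $F$ be the rule that computes the next content of a cell from that cell and its two neighbors. Here $\$$ is a boundary letter that never changes and is never scanned. If $C,C',C'',\ldots$ are the successive configurations, then
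\[\$\$\,C\,\$\$\,C'\,\$\$\,C''\cdots\]
is an $F$-sequence with row length $|C|+2$. Let $f$ be given by Lemma~\ref{Lem:Binary}, and let $z$ be the encoding of $\$\$\,C\,\$\$$. By that lemma, $z$ is periodic under $\Phi_f$ if and only if $C$ is periodic. By Proposition~\ref{Prop:Simulate}, this holds if and only if a realization of $z$ is periodic under $\SC_{B_f}$. The set $B_f$ does not depend on the formula, and a realization can be computed in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Undecidable}]
Let $T$ be a Turing machine that starts on a blank one-way infinite tape and never moves off its left end. We construct $F$ so that an $F$-sequence exists if and only if $T$ halts. By Lemma~\ref{Lem:Binary} and Proposition~\ref{Prop:Converse}, this produces a finite set that is tame if and only if $T$ does not halt. The theorem then follows from the undecidability of the halting problem.

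The alphabet consists of $\$$ and of \emph{cells}. A cell has a parity bit, a mark in $\{\alpha,\beta,R,L\}$, and a tape symbol of $T$, which may carry a head in some state. We call the marks $R$ and $L$ \emph{shuttles}. We let $F$ be defined only on triples satisfying the following conditions.
\begin{itemize}
\item Adjacent cells have equal parity bits.
\item The letter $\$$ or a cell marked $\alpha$ is followed by a cell marked $\alpha$, $R$, or $L$. A cell marked $\beta$, $R$, or $L$ is followed by $\$$ or by a cell marked $\beta$.
\item There is at most one head, and no head is about to move onto $\$$.
\item No head in a non-halting state is on or next to a cell marked $L$.
\end{itemize}
The marks between two consecutive $\$$'s thus have the form $\alpha\cdots\alpha\,S\,\beta\cdots\beta$ for a single shuttle $S$.

The rule $F$ fixes $\$$, sends cells to cells, and flips every parity bit. The shuttle $R$ moves one cell to the right at each step and becomes $L$ in the last cell. The shuttle $L$ moves one cell to the left at each step, and it erases the tape symbol and any head in the cell that it leaves. In the first cell, it becomes $R$ and writes a blank symbol carrying the initial state of $T$. Apart from this, the tape evolves according to $T$, and halted heads stay in place.

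Suppose $T$ halts in $m$ steps. Take a row of $m+3$ cells with equal parity bits, holding the initial configuration of $T$ and with $R$ in the first cell. The machine halts before the shuttle turns around. The shuttle then erases the tape, and the process repeats. Listing the successive rows, separated by $\$$'s and preceded by $\$\$$, gives an $F$-sequence.

Conversely, consider an $F$-sequence with row length $p$. The letter $\$$ occurs among $a_3,\ldots,a_{p+3}$, since otherwise $a_3$ and $a_{p+3}$ would have both equal and opposite parity bits. It then recurs every $p$ places. Choose a segment between two consecutive $\$$'s. Its translates by multiples of $p$ form an infinite evolution under $F$, in which the shuttle travels back and forth.

No head can get past the shuttle while it moves left. After one full leftward trip, the segment therefore holds exactly the initial configuration of $T$, and $T$ is simulated from that point on. On its next leftward trip, the shuttle comes on or next to the head. Since $F$ is defined at that moment, $T$ has halted.
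\end{proof}

\section{The Map $\SC_{231}$}\label{Sec:231}

A permutation is sorted by $s$ exactly when it avoids $231$ classically \cite{Knuth,West}. Thus $\Sort_n(\SC_{231})$ is the set of $\pi\in S_n$ such that $\SC_{231}(\pi)$ avoids $231$ classically. Following \cite{DZ}, we index Fine's sequence so that
\[\sum_{k\geq 0}F_kx^k=\frac{1-\sqrt{1-4x}}{3-\sqrt{1-4x}}.\]

\begin{theorem}\label{Thm:Fine}
We have
\[\sum_{n\geq 0}|\Sort_n(\SC_{231})|\,x^n=\frac{2}{1+x+\sqrt{1-6x+5x^2}}.\]
Consequently, $|\Sort_n(\SC_{231})|=\sum_{k=0}^n\binom nkF_{k+1}$.
\end{theorem}

The triggers are now the words $cba$ with $c<a<b$. As before, $K$ is the final list of the right sweep and $P$ is the word of ejected entries, so that $\SC_{231}(\pi)=P\rev(K)$.

\begin{lemma}\label{Lem:Insert}
The word $K$ avoids $132$ consecutively, and $\pi$ is obtained from $K$ by inserting into each ascent $c<a$ a possibly empty decreasing word of entries larger than $a$. Conversely, if $\pi$ is obtained in this way from a word $K$ that avoids $132$ consecutively, then exactly the inserted entries are ejected, in order from left to right.
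\end{lemma}

\begin{proof}
Suppose $a$ causes the ejection of $b$, and let $c$ be the entry before $b$ in the list. Since $a>c$, the entry $a$ is added directly after $c$. The same happens each later time that $c$ is exposed, so $c$ is never ejected. The entries that successively occupy the place after $c$ are decreasing and larger than $c$, and the last of them belongs to $K$. No entry is added while it completes a trigger, so $K$ avoids $132$ consecutively.

For the converse, each inserted entry is ejected by the entry that follows it. An entry of $K$ that begins an ascent only meets larger incoming entries, so it is not ejected. An entry of $K$ that begins a descent only meets its successor in $K$. It is not ejected because $K$ avoids $132$ consecutively.
\end{proof}

\begin{lemma}\label{Lem:Avoid}
The permutation $P\rev(K)$ avoids $231$ classically if and only if the following conditions hold:
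\begin{enumerate}[(i)]
\item $K$ avoids $132$ classically;
\item $P$ is decreasing;
\item for every entry $b$ of $P$, the entries of $K$ larger than $b$ precede those smaller than $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (i) says that no occurrence of $231$ lies in $\rev(K)$. Condition (iii) says that no occurrence has exactly one entry in $P$. Condition (ii) excludes occurrences with two or three entries in $P$. It is also necessary: if $b<b'$ occur in this order in $P$, then $K$ has an entry $c<b$ by Lemma~\ref{Lem:Insert}, and $bb'c$ is an occurrence of $231$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Fine}]
Let $A=A(x)$ be the generating function in question. A $132$-avoiding permutation is uniquely a skew sum of skew-indecomposable $132$-avoiding permutations, which we call \emph{blocks}, and every skew sum of blocks avoids $132$. The blocks are exactly the $132$-avoiding permutations that end in their largest entry. Let $J(x,t)$ count blocks, with $x$ marking length and $t$ marking ascents. Deleting the last entry of a block gives
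\begin{equation}\label{Eq:Blocks}
J=x+xt\,\frac{J}{1-J}.
\end{equation}

Let $\pi$ be sortable, and write $K=K_1\cdots K_m$, where each $K_i$ has the relative order of a block and lies entirely above $K_{i+1}$. Every ascent of $K$ lies inside some $K_i$. By Lemmas~\ref{Lem:Insert} and \ref{Lem:Avoid}, each entry of $P$ lies, for some $i$, above all of $K_i$ and below all of $K_1\cdots K_{i-1}$. Let $d_i$ be the number of entries of $P$ in this range, and let $u_i$ be the number of entries inserted into ascents of $K_i$.

Since $P$ is decreasing, $\pi$ is determined by the blocks, the numbers $d_i$, and the number of entries inserted into each ascent. The only constraint is that each inserted entry must exceed the two entries of its ascent. This says that
\[u_1+\cdots+u_i\leq d_1+\cdots+d_i\qquad(1\leq i\leq m),\]
with equality for $i=m$.

Form a walk by taking, for $i=m,m-1,\ldots,1$, a jump up by $u_i$ followed by $d_i$ unit steps down. Label the jump with its block and with the distribution of $u_i$ among the ascents of that block. The constraint says exactly that the walk starts and ends at $0$ and never becomes negative. Give each down step the weight $x$ and each jump the weight $x^{|K_i|}$. Then $A$ counts these walks.

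Cut a nonempty walk at the first times it descends to each level below the top of its first jump. It splits uniquely into a jump of some size $u$, then $u$ pieces that each consist of a walk and a down step, and then a final walk. Each inserted entry thus contributes a factor $xA$, and each ascent of the first block contributes $1/(1-xA)$. Hence
\[A=1+A\cdot J\!\left(x,\frac1{1-xA}\right).\]
Substituting $t=1/(1-xA)$ and $J=1-1/A$ into \eqref{Eq:Blocks} yields
\[(2x-x^2)A^2-(1+x)A+1=0.\]
The power series solution of this equation is the one stated in the theorem.

Finally, $G(x)=\sum_{k\geq0}F_{k+1}x^k$ equals $2/(1+2x+\sqrt{1-4x})$. Its binomial transform has generating function
\[\frac1{1-x}\,G\!\left(\frac{x}{1-x}\right)=\frac{2}{1+x+\sqrt{(1-x)(1-5x)}}=A.\qedhere\]
\end{proof}

\section{Future Directions}\label{Sec:Future}

Theorem~\ref{Thm:Heads} gives the best possible criterion for tameness in terms of heads, and Theorem~\ref{Thm:Undecidable} rules out a computable criterion for all finite sets. Particular small sets can still be studied. Lemmas~\ref{Lem:Ex1} and \ref{Lem:Ex2} use patterns of length greater than $3$, so they leave the following question open.

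\begin{question}
Are the sets $\{231,312\}$ and $\{213,231\}$ tame?
\end{question}

We have not shown that the bounds on the number of iterations in Theorem~\ref{Thm:Heads} are sharp. For $\SC_{231}$, the quadratic bounds in \cite{SS,Yi} are much better than our general bound. Yi \cite{Yi} conjectures that the maximum number of iterations for this map grows faster than linearly, and our results do not settle that conjecture.

\begin{question}
Is there a finite set $B$ with heads in $\{132,231\}$ for which some permutations in $S_n$ need exponentially many iterations to become inert? Can $B$ be a single pattern?
\end{question}

From the sorting point of view, Theorem~\ref{Thm:Fine} leaves $213$ and $312$ as the two patterns $\sigma\in S_3$ for which we know no formula for $|\Sort_n(\SC_\sigma)|$.

\end{document}
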